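\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}

\title{An elementary proof of the concentration\\ of the missing mass in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maurer showed that the conditional missing mass and the Good-Turing estimator in a metric space concentrate on their expectations at a rate governed by an empirical local packing number. We give a short proof of his theorem from one covariance inequality and one counting argument. Only the inequalities of Jensen, H\"older, Minkowski and Markov are assumed. The proof also lowers the constants and removes a term $\ln n$ from the variance bound and a factor $n$ from the tail bound.
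\end{abstract}

\section{Introduction}

If $n$ sensors of range $r$ are placed at the homes of randomly chosen people, what fraction of the population remains out of range? Would a second, independent placement leave about the same fraction uncovered?

For an iid sample $\X=(X_1,\dots,X_n)$ from a distribution $\mu$ on a space with distance $d$, the first question asks for the \textit{conditional missing mass} $\hat M$. Its empirical counterpart is the \textit{Good-Turing estimator} $G$:
\begin{align*}
\hat M&=\mu\{y: d(y,X_i)>r\text{ for all }i\},\\
G&=\frac1n\,\bigl|\{k: d(X_k,X_i)>r\text{ for all }i\neq k\}\bigr|.
\end{align*}
The second question asks how far such variables stray from their expectations.

For the discrete metric the estimator goes back to Good \cite{good}, and both variables concentrate at a rate independent of $\mu$ (see \cite{mo}, \cite{bk} and \cite{bbo}). Maurer \cite{maurer} showed that in general metric spaces their variances can be close to $1/4$ for arbitrarily large $n$. His main theorem restores concentration in terms of a statistic $h$, the largest number of mutually separated sample points in one ball.

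Leave-one-out estimators for the mass of sample-dependent sets have since been studied in \cite{cdh}, \cite{feldman} and \cite{yi}. The concern there is the error of the estimator, which can be small even when its target fluctuates. Skorski \cite{skorski} bounds the variance of the missing mass of a Markov chain on a countable alphabet. The only earlier proof of Maurer's theorem that we know of is the one in \cite{maurer}.

That proof rests on three theorems obtained by the entropy method and its extensions. Here we replace all three by a single covariance inequality with a proof of a few lines, and we obtain a somewhat stronger result. After fixing notation we state this result and compare it with the original. A brief application follows, and the last section has the proofs.

\subsection{Notation and conventions}\label{sec:notation}

We work in the setting of \cite{maurer}. Thus $\mu$ is a Borel probability measure on a Hausdorff space $\mathcal X$, and $d:\mathcal X\times\mathcal X\to[0,\infty)$ is continuous, symmetric and zero on the diagonal. The triangle inequality is not required. The radius $r\ge0$ is fixed, $B(x)=\{y:d(x,y)\le r\}$ and $[n]=\{1,\dots,n\}$.

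The variables $X_0,X_1,X_2,\dots$ are independent with law $\mu$. We put $\X=(X_1,\dots,X_n)$, and $\X^{\setminus k}$ is $\X$ without its $k$-th entry. Two indices $i\ne j$ are \textit{neighbors} if $d(X_i,X_j)\le r$. A set of indices is \textit{locally separated} if no two of them are neighbors and the corresponding points lie in a common ball $B(y)$, $y\in\mathcal X$. Then
\[
h=h(\X)=\max\{|I|: I\subseteq[n]\text{ is locally separated}\}.
\]
As in \cite{maurer}, the measurability of $h$ and of the relation $d(x,y)\le r$ is understood.

We write $\V$ for the variance, $\|Y\|_q=\E[|Y|^q]^{1/q}$, $Y^\perp=1-Y$ and $\E_k=\E[\,\cdot\mid X_1,\dots,X_k]$, with $\E_0=\E$. Let $F$ be a bounded measurable function of $\X$. Bounded measurable functions $W_1,\dots,W_n$ of $\X$ are called \textit{increments} of $F$ if, for every $k$,
\[
W_k\ge0\quad\text{and}\quad F-W_k\text{ depends only on }\X^{\setminus k}.
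\]

\section{Results}

\begin{theorem}\label{thm:main}
(Proof in Section \ref{sec:local}) Let $n\ge1$ and let $F$ be either $G$ or $\hat M$. Then
\[
\V[F]\le\frac{2(1+\E[h])}{n},
\]
and for every $t>0$
\[
\Prob\left\{|F-\E[F]|>7\sqrt{\frac{\E[h]\,t}{n}}+\frac{11t}{\sqrt n}\right\}\le e^{1-t}.
\]
\end{theorem}

Remarks:

1. \textbf{The original statement.} Theorem 2.7 of \cite{maurer} asserts, for $n\ge16$ and $t>0$, that
\begin{gather*}
\V[G]\le\frac{2(1+\E[h])}{n},\qquad
\V[\hat M]\le\frac{2\E[h]+4(e-2)(\ln n+1)}{n-1},\\
\Prob\left\{|G-\E[G]|>12\sqrt{\frac{(1+\E[h])t}{n}}+\frac{23t}{\sqrt n}\right\}\le15e^{-t},\\
\Prob\left\{|\hat M-\E[\hat M]|>12\sqrt{\frac{\E[h]\,t}{n}}+\frac{37t}{\sqrt{n-1}}\right\}\le2ne^{-t}.
\end{gather*}
All four inequalities follow from Theorem \ref{thm:main}, because $2<4(e-2)$ and $e<15<2n$.

2. \textbf{What is simplified.} The proof in \cite{maurer} quotes the Efron-Stein inequality, two moment inequalities from \cite{bblm}, one for each tail, and the concentration theorem for configuration functions from \cite{blm00}. Lemma \ref{lem:cov} below takes the place of all of these. The original proof also bounds the largest increment of $\hat M^\perp$ by an exponential martingale inequality and a union bound, and then passes from tails to moments and back. We need only a sum of moments of the increments, which can be counted directly (Lemma \ref{lem:M}). With the union bound go the term $\ln n$ and the factor $n$.

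3. \textbf{What is borrowed.} The increments of $G^\perp$ and $\hat M^\perp$, Lemma \ref{lem:G} and the first inequality of Lemma \ref{lem:M} are Maurer's observations \cite[Section 4.4]{maurer}; we prove them again. Lemma \ref{lem:cov} adapts the martingale proof of the Efron-Stein inequality \cite[Section 3.1]{blm13}. Covariance formulas are an established route to concentration \cite{hp}, and the device of inserting a power function and closing the estimate with H\"older's inequality is used by Chatterjee \cite{chatterjee}. Lemma \ref{lem:h} is a moment version of the Poisson-type bound in \cite{blm00}. Expressing moments of a random mass through additional sample points is classical for convex hulls (\cite{efron}, \cite{buchta}). For countable alphabets a counterpart of the case $q=1$ of Lemma \ref{lem:M} is in \cite[Theorem 1]{skorski}.

\section{An application}

An anomaly detector which flags all points outside $\bigcup_iB(X_i)$ has false alarm rate $\hat M$ (see \cite[Section 3.1]{maurer}). With the increments $W_k$ of Lemma \ref{lem:M} we have $\E[G]-\E[\hat M]=\frac1n\sum_k\E[W_k]\in[0,1/n]$. Applying Theorem \ref{thm:main} to both variables shows that, for $\delta\in(0,1)$, with probability at least $1-\delta$
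\[
|\hat M-G|\le\frac1n+14\sqrt{\frac{\E[h]\ln(2e/\delta)}{n}}+\frac{22\ln(2e/\delta)}{\sqrt n}.
\]
For bounded $\E[h]$ the observable $G$ therefore determines the false alarm rate up to $O(\ln(2e/\delta)/\sqrt n)$, with no logarithm of the sample size.

\section{Proofs}

\subsection{Local separation}\label{sec:local}

\begin{theorem*}[\textbf{= Theorem \ref{thm:main}}]
For $F\in\{G,\hat M\}$ and $t>0$ we have $\V[F]\le2(1+\E[h])/n$ and
$\Prob\{|F-\E[F]|>7\sqrt{\E[h]t/n}+11t/\sqrt n\}\le e^{1-t}$.
\end{theorem*}

We use two moment bounds, both derived from the covariance inequality in Section \ref{sec:moments}.

\begin{proposition}\label{prop:moment}
Let $F$ take values in $[0,1]$ and have increments $W_k$. Suppose that for some $a\ge1$, $\rho\ge0$ and some integer $q\ge1$
\[
\sum_kW_k\le a\qquad\text{and}\qquad\sum_k\E\bigl[W_k^{q+1}\bigr]\le a\rho^q .
\]
Then $\|F-\E[F]\|_q^2\le eqa\rho$. If $q=1$, then also $\V[F]\le a\rho$.
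\end{proposition}

\begin{lemma}\label{lem:h}
$\|h\|_q\le\E[h]+q-1$ for every integer $q\ge1$.
\end{lemma}

The next two lemmas supply the increments.

\begin{lemma}\label{lem:G}
$G^\perp$ has increments with $\sum_kW_k\le2$ and $W_k\le(h+1)/n$.
\end{lemma}

\begin{proof}
The variable $nG^\perp$ counts the indices in $[n]$ which have a neighbor in $[n]$. Let $I_k$ be the set of those whose only neighbor in $[n]$ is $k$. Deleting $X_k$ from the sample lowers the count by
\[
nW_k:=\mathbf 1\{k\text{ has a neighbor in }[n]\}+|I_k|,
\]
so the $W_k$ are increments. The sets $I_k$ are disjoint, whence $\sum_kW_k\le2$. No two members of $I_k$ are neighbors and their points lie in $B(X_k)$, whence $|I_k|\le h$.
\end{proof}

\begin{lemma}\label{lem:M}
$\hat M^\perp$ has the increments $W_k=\mu\bigl(B(X_k)\setminus\bigcup_{i\in[n]\setminus\{k\}}B(X_i)\bigr)$. They satisfy $\sum_kW_k\le1$ and, for every integer $q\ge1$,
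\[
\sum_k\E\bigl[W_k^{q+1}\bigr]\le\frac{q+1}{n^q}\,\E\bigl[(h+2q-1)^q\bigr].
\]
\end{lemma}

\begin{proof}
We have $\hat M^\perp-W_k=\mu\bigl(\bigcup_{i\in[n]\setminus\{k\}}B(X_i)\bigr)$, and the $W_k$ are the measures of disjoint sets. This gives the first two claims.

For the third we enlarge the sample to $X_0,X_1,\dots,X_N$ with $N=n+q$. Let $S\subset[N]$ have $q$ elements and let $k\in[N]\setminus S$. Call the pair $(k,S)$ \textit{good} if
\[
\text{every }j\in S\cup\{0\}\text{ has }k\text{ as its one and only neighbor in }[N]\setminus S .
\]
If $S=[N]\setminus[n]$, then given $\X$ these are $q+1$ independent events, each of probability $W_k$. By symmetry all sets $S$ contribute equally, so
\begin{equation}\label{eq:count}
\E[\text{number of good pairs}]=\binom{n+q}{q}\sum_{k=1}^n\E\bigl[W_k^{q+1}\bigr]\ge\frac{n^q}{q!}\sum_{k=1}^n\E\bigl[W_k^{q+1}\bigr].
\end{equation}

Now fix the enlarged sample and count. If a good pair exists at all, then $0$ has at most $q+1$ neighbors in $[N]$. In every good pair $k$ is one of them, so there are at most $q+1$ choices for $k$.

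Fix $k$ and consider the neighbor graph on $[N]\setminus\{k\}$. Let $c$ be the number of its connected components which consist entirely of neighbors of $k$. Taking one index from each gives a locally separated set, with center $X_k$. At most $h$ of these indices lie in $[n]$ and at most $q$ lie outside, so $c\le h+q$.

If $(k,S)$ is good, then $S$ consists of neighbors of $k$ and no edge of this graph leaves $S$. So $S$ is a nonempty union of at most $q$ of the $c$ components. Any such union can be specified by a multiset of exactly $q$ of them, so the number of choices for $S$ is at most
\[
\binom{c+q-1}{q}\le\frac{(h+2q-1)^q}{q!}.
\]
Hence there are at most $(q+1)(h+2q-1)^q/q!$ good pairs, and \eqref{eq:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q\ge1$ be an integer and $L=\E[h]+3q-2$. By Lemma \ref{lem:h},
\[
\|h+1\|_q\le\|h+2q-1\|_q\le L .
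\]
By Lemma \ref{lem:G}, Proposition \ref{prop:moment} applies to $G^\perp$ with $a=2$ and $\rho=L/n$. By Lemma \ref{lem:M} and $q+1\le2^q$, it applies to $\hat M^\perp$ with $a=1$ and $\rho=2L/n$. In both cases $a\rho=2L/n$, and $q=1$ gives the variance bound.

The tail bound is trivial for $t<1$. For $t\ge1$ take $q=\lfloor t\rfloor$. Since $2e^3<7^2$ and $6e^3<11^2$,
\[
e\,\|F-\E[F]\|_q\le\sqrt{\frac{2e^3t(\E[h]+3t)}{n}}\le7\sqrt{\frac{\E[h]\,t}{n}}+\frac{11t}{\sqrt n}.
\]
By Markov's inequality for the $q$-th moment, $|F-\E[F]|$ exceeds the right hand side with probability at most $e^{-q}\le e^{1-t}$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:moment} and Lemma \ref{lem:h}}\label{sec:moments}

\begin{lemma}\label{lem:cov}
If $F$ has increments $W_k$ and $\varphi:\mathbb R\to\mathbb R$ is nondecreasing, then
\[
\E\bigl[(F-\E[F])\,\varphi(F)\bigr]\le\sum_k\E\Bigl[\E_k[W_k]\,\bigl(\varphi(F)-\varphi(F-W_k)\bigr)\Bigr].
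\]
\end{lemma}

\begin{proof}
Write $F-\E[F]=\sum_kD_k$ with $D_k=\E_k[F]-\E_{k-1}[F]$. Since $F-W_k$ depends only on $\X^{\setminus k}$, independence gives
\[
D_k=\E_k[W_k]-\E_{k-1}[W_k]\le\E_k[W_k].
\]
Independence also gives $\E[D_k\mid\X^{\setminus k}]=0$, so that
\[
\E[D_k\,\varphi(F)]=\E\bigl[D_k\bigl(\varphi(F)-\varphi(F-W_k)\bigr)\bigr].
\]
The factor $\varphi(F)-\varphi(F-W_k)$ is nonnegative. Insert the bound on $D_k$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Put $Z=F-\E[F]$, $z=\|Z\|_q$ and $A_k=\E_k[W_k]$. Conditioning and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\sum_k\E\bigl[W_kA_k^q\bigr]=\sum_k\E\bigl[A_k^{q+1}\bigr]\le\sum_k\E\bigl[W_k^{q+1}\bigr]\le a\rho^q .
\end{equation}
If $q=1$, Lemma \ref{lem:cov} with $\varphi(s)=s$ yields $z^2\le\V[F]\le\sum_k\E[W_kA_k]\le a\rho$.

Let $q\ge2$. Define a measure $\nu$ on $[n]\times\mathcal X^n$ by $\int Y\,d\nu=a^{-1}\sum_k\E[W_kY_k]$, where $Y_k=Y(k,\X)$. Because $\sum_kW_k\le a$, its total mass is at most $1$ and the $L_q(\nu)$-norm of $Z$ is at most $z$. By \eqref{eq:jensen} the $L_q(\nu)$-norms of $A=(A_k)$ and $W=(W_k)$ are at most $\rho$.

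Take $\varphi(s)=|s-\E[F]|^{q-2}(s-\E[F])$, whose derivative on $[F-W_k,F]$ is at most $q(|Z|+W_k)^{q-2}$. Lemma \ref{lem:cov}, followed by the inequalities of H\"older and Minkowski, gives
\[
z^q\le q\sum_k\E\bigl[W_kA_k(|Z|+W_k)^{q-2}\bigr]=qa\int A\,(|Z|+W)^{q-2}\,d\nu\le qa\rho\,(z+\rho)^{q-2}.
\]
If $z>q\rho$, then $(z+\rho)^{q-2}\le(1+1/q)^qz^{q-2}\le ez^{q-2}$, and so $z^2\le eqa\rho$. Otherwise $z^2\le z\le q\rho\le eqa\rho$, since $|Z|\le1$ and $a\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:h}]
The increments $W_k=h(\X)-h(\X^{\setminus k})$ take values in $\{0,1\}$. They vanish for $k$ outside any one locally separated subset of $[n]$ of size $h$, so $\sum_kW_k\le h$. For nondecreasing $\varphi$, Lemma \ref{lem:cov} and $\E_k[W_k]\le1$ therefore give
\[
\E\bigl[(h-\E[h])\varphi(h)\bigr]\le\E\bigl[h\,(\varphi(h)-\varphi(h-1))\bigr],
\]
that is, $\E[h\,\varphi(h-1)]\le\E[h]\,\E[\varphi(h)]$. The claim is trivial for $q=1$. For $q\ge2$ we take $\varphi(s)=\max\{s+1,0\}^{q-1}$ and obtain by induction
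\[
\E[h^q]\le\E[h]\,\|h+1\|_{q-1}^{q-1}\le\E[h]\,(\E[h]+q-1)^{q-1}\le(\E[h]+q-1)^q.\qedhere
\]
\end{proof}

\end{document}
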